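# A short proof of the positive product formula for singular and degenerate Sturm–Liouville operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sousa, Guerra and Yakubovich proved that the eigenfunctions of a large class of Sturm–Liouville operators satisfy a product formula with probability measures. We prove their theorem in full generality without spectral theory, heat kernels or any existence theorem for partial differential equations. We apply the hyperbolic maximum principle only to finite sums of products of eigenfunctions. The Hahn–Banach theorem then supplies the measures, for all complex eigenvalues at once. We also give elementary proofs that the measures are unique, define a convolution algebra, and have full support in the degenerate case.

## 1. Introduction

Let $-\infty\le a<b\le\infty$, and let $p,r$ be positive $C^1$ functions on $(a,b)$. Fix $x_0\in(a,b)$ and put
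$$
\gamma(x)=\int_{x_0}^x\sqrt{r/p},\qquad \alpha=\gamma(a+)\in[-\infty,0),\qquad A=\sqrt{pr}\circ\gamma^{-1}.
$$
We make the two assumptions of [7].

**(B)** $\displaystyle\int_a^{x_0}\int_y^{x_0}\frac{dx}{p(x)}\,r(y)\,dy<\infty$.

**(MP)** $\gamma(b-)=\infty$, and there is $\eta\in C^1(\alpha,\infty)$ with $\eta\ge0$ such that
$$
\phi=\frac{A'}{A}-\eta\qquad\text{and}\qquad \psi=\frac{\eta'}2-\frac{\eta^2}4+\frac{A'}{2A}\,\eta
$$
are nonincreasing and $\phi(+\infty)=0$.

For $\lambda\in\mathbb C$, let $w_\lambda$ be the solution of
$$
-(pw')'=\lambda rw,\qquad w(a)=1,\qquad (pw')(a)=0,
$$
where values at $a$ are understood as limits.

**Theorem 1** ([7, Theorem 4.1]). *For all $x,y\in[a,b)$ there is a probability measure $\nu_{x,y}$ on $[a,b)$ such that*
$$
w_\lambda(x)\,w_\lambda(y)=\int_{[a,b)}w_\lambda\,d\nu_{x,y}\qquad\text{for every }\lambda\in\mathbb C,
$$
*the integral being absolutely convergent.*

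### Previous work

Levitan [4], Chébli [3] and Zeuner [11] obtained such formulas on a half-line, under restrictions at the endpoint, using hyperbolic maximum principles of the kind introduced by Weinberger [10]. Their measures have compact support; see also [1].

Theorem 1 is due to Sousa, Guerra and Yakubovich [7]. It includes the degenerate case $\alpha=-\infty$, in which the supports are not compact. Related and later accounts are [8, 9]. I know of no other method that gives the theorem in this generality.

Besides the maximum principle, the proof in [7] uses:

- the Weyl–Titchmarsh expansion, with uniform convergence estimates;
- an existence theorem for a degenerate hyperbolic Cauchy problem;
- regularization by the heat kernel of the associated diffusion;
- a Laplace representation of $w_\lambda$, deduced from the earlier hypergroup theory;
- the determination of the spectrum, and asymptotics of $w_\lambda$ at $b$;
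- a Krein transformation of the operator, and analytic continuation in $\lambda$.

### What is new

The proof in Section 2 uses none of the items in this list. The observation behind it is that the Cauchy problem never has to be solved for general data. For a finite linear combination of eigenfunctions the solution is explicit, and the maximum principle says that its value at a point is a functional of norm one of the data. A representing measure for this functional satisfies the product formula by construction.

Beyond calculus and basic integration, the proof uses only the Hahn–Banach, Riesz representation and Helly selection theorems.

Three ingredients are shared with [7] and are proved here in full: the power series for $w_\lambda$, the shift of the initial line, and the maximum principle. Identity (6) below is a differential form of [7, Lemma 4.5], which follows Zeuner. Extending a functional from the span of the moment functions is M. Riesz's classical method for the moment problem.

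Section 3 is not needed for Theorem 1. It recovers the convolution algebra and the full-support theorem [7, Proposition 5.4 and Corollary 5.16], again without spectral theory. It also identifies our measures with the heat-kernel limits of [7, Theorem 4.12]. We do not revisit the finer classification of supports when $\alpha>-\infty$, or the applications to integral equations in [7].

## 2. Proof of Theorem 1

### 2.1. Normal form and eigenfunctions

The map $\gamma$ identifies $[a,b)$ with $X=[\alpha,\infty)$. The endpoint $\alpha$ is a point of $X$ even if $\alpha=-\infty$, so every interval $[\alpha,N]$ is compact. This change of variable turns $pw'$ into $Aw'$, and $(pw')'/r$ into
$$
Lw=\frac{(Aw')'}{A}=w''+(\phi+\eta)w'.
$$
We work on $X$ from now on. By (MP),
$$
\phi\ge0,\qquad\eta\ge0,\qquad\psi=\tfrac12\eta'+\tfrac14\eta^2+\tfrac12\phi\eta. \tag{1}
$$

For $c\in X$ and $x\ge c$ define
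$$
K_cf(x)=\int_c^x\frac1{A(s)}\int_c^sA(t)f(t)\,dt\,ds,\qquad K=K_\alpha,\qquad m=K1.
$$
By Tonelli's theorem, (B) says that $m$ is finite. Since $m$ increases from $m(\alpha)=0$, we have $K(m^n)\le m^{n+1}/(n+1)$. Hence
$$
0\le K_c^n1\le K^n1\le m^n/n!.
$$
Therefore
$$
w^c_\lambda=\sum_{n\ge0}(-\lambda)^nK_c^n1
$$
is the unique continuous solution of $w=1-\lambda K_cw$ on $[c,\infty)$. This equation is equivalent to
$$
Lw=-\lambda w,\qquad w(c)=1,\qquad (Aw')(c)=0.
$$
In particular $w_\lambda=w^\alpha_\lambda$. Monotone convergence gives $K_c^n1\uparrow K^n1$ as $c\downarrow\alpha$, so
$$
|w^c_\lambda|\le w_{-|\lambda|},\qquad w^c_\lambda(y)\to w_\lambda(y)\quad\text{as }c\downarrow\alpha\qquad(y>\alpha,\ \lambda\in\mathbb C). \tag{2}
$$
For $\lambda\le0$, the functions $w_\lambda^c$ are positive and nondecreasing, and they increase to $w_\lambda$ as $c\downarrow\alpha$.

### 2.2. The maximum principle

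For $\alpha<c<y\le x$ consider the triangle
$$
\Delta=\{(t,s):\ c\le s\le y,\ |t-x|\le y-s\}.
$$
Its apex is $(x,y)$ and its base is $J\times\{c\}$, where $J=[x-y+c,\,x+y-c]$. Note that $t\ge s$ on $\Delta$.

**Lemma 2.** *Let $u\in C^2(\Delta;\mathbb C)$ satisfy $L_tu=L_su$ on $\Delta$ and $u_s=0$ on the base. Then*
$$
|u(x,y)|\le\max_{t\in J}|u(t,c)|.
$$

*Proof.* It suffices to show that a real solution which is positive on the base is positive on $\Delta$. Indeed, we may then apply this to $M-\operatorname{Re}(\omega u)$ for all $|\omega|=1$ and all $M>\max_J|u(\cdot,c)|$.

Choose $R>0$ on $(\alpha,\infty)$ with $R'/R=\phi+\eta/2$. By (1), every $C^2$ function $f$ satisfies
$$
(Rf)'-\phi Rf=R\,(f'+\tfrac12\eta f),\qquad
\bigl[R\,(f'+\tfrac12\eta f)\bigr]'=R\,(Lf+\psi f). \tag{3}
$$
Put
$$
V=R(t)R(s)\,u,\qquad P=V_t-\phi(t)V,\qquad Q=V_s-\phi(s)V.
$$
By (3), $P$ and $Q$ are $C^1$, and
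$$
Q_s=P_t+\bigl(\psi(s)-\psi(t)\bigr)V,\qquad Q=\tfrac12\eta(c)V\ \text{ on the base}. \tag{4}
$$
With $t_\pm=x\pm(y-s)$, define
$$
E(s)=V(t_-,s)+V(t_+,s)+\int_{t_-}^{t_+}Q(t,s)\,dt. \tag{5}
$$
Differentiate, and use (4) to integrate $Q_s$. The terms at $t_-$ add up to $(V_s-Q)+(V_t-P)$, and those at $t_+$ add up to $(V_s-Q)-(V_t-P)$. Thus
$$
\begin{aligned}
E'(s)={}&\bigl(\phi(s)+\phi(t_-)\bigr)V(t_-,s)+\bigl(\phi(s)-\phi(t_+)\bigr)V(t_+,s)\\
&+\int_{t_-}^{t_+}\bigl(\psi(s)-\psi(t)\bigr)V(t,s)\,dt.
\end{aligned}\tag{6}
$$
All three coefficients are nonnegative, by (MP) and $t\ge s$.

Now suppose that $u$ is real and positive on the base, but not on all of $\Delta$. Choose a point with $u\le0$ at which $s$ is least. Replacing $\Delta$ by the triangle below that point, we may assume that it is the apex $(x,y)$. Then $V>0$ for $s<y$. So $E(c)>0$ by (4), and $E$ is nondecreasing by (6). This gives the contradiction
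$$
0<E(c)\le E(y)=2V(x,y)\le0. \qquad\square
$$

### 2.3. A compactness lemma

Write $\widehat\mu(\lambda)=\int_Xw_\lambda\,d\mu$.

**Lemma 3.** *Let $\mu_n$ be positive measures on $X$ with $\sup_n\widehat\mu_n(\lambda)<\infty$ for each $\lambda\le0$. Then a subsequence converges weakly to a finite positive measure $\mu$. Every $w_\lambda$, $\lambda\in\mathbb C$, is $\mu$-integrable, and $\widehat\mu_n(\lambda)\to\widehat\mu(\lambda)$ along this subsequence.*

*Proof.* We first show that, for each $\lambda\in\mathbb C$,
$$
w_\lambda=o(w_{-k^2})\ \text{ at }+\infty\quad\text{if }k\text{ is large enough}. \tag{7}
$$
Fix any $c>\alpha$. On $[c,\infty)$, (1) gives $2\eta'\le4\psi(c)-\eta^2$. So $\eta$ decreases wherever $\eta^2>4\psi(c)$, and is therefore bounded on $[c,\infty)$. Hence $0\le A'/A\le C$ there, for some constant $C$.

For $k>0$ put $W=w_{-k^2}$ and $G=W'+kW$. Then $G'=kG-(A'/A)W'$ and $0\le W'\le G$, so
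$$
(k-C)G\le G'\le kG.
$$
For $x\ge c$ and $k>C$ it follows that
$$
kW(x)\le G(c)e^{k(x-c)},\qquad
(1+k)W(x+1)\ge\int_x^{x+1}G\ge G(c)e^{(k-C)(x-c)}. \tag{8}
$$
Choose $j>\max(C,|\lambda|^{1/2})$. Then $|w_\lambda|\le w_{-j^2}=O(e^{jx})$, and (7) holds for $k>j+C$.

The masses $\widehat\mu_n(0)$ are bounded. By Helly's theorem, a subsequence converges against all functions in $C_c(X)$ to a finite positive measure $\mu$.

Let $f$ be either some $w_\lambda$ or a bounded continuous function. By (7), and since $w_0=1$, there is $W=w_{-k^2}$ with $f=o(W)$. Put $B=\sup_n\int W\,d\mu_n$. Testing against compactly supported truncations of $W$ gives $\int W\,d\mu\le B$, so $f$ is $\mu$-integrable.

Given $\varepsilon>0$, write $f=f_0+f_1$ with $f_0\in C_c(X)$ and $|f_1|\le\varepsilon W$. Along the subsequence,
$$
\limsup\Bigl|\int f\,d\mu_n-\int f\,d\mu\Bigr|\le2B\varepsilon. \qquad\square
$$

### 2.4. Conclusion

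By symmetry assume $x\ge y$. If $y=\alpha$, take $\nu_{x,y}=\delta_x$. Otherwise let $\alpha<c<y$. Every finite sum
$$
u(t,s)=\sum_j\theta_j\,w_{\lambda_j}(t)\,w^c_{\lambda_j}(s),\qquad\theta_j,\lambda_j\in\mathbb C,
$$
satisfies the hypotheses of Lemma 2. Hence
$$
\Bigl|\sum_j\theta_j\,w_{\lambda_j}(x)\,w^c_{\lambda_j}(y)\Bigr|\le\max_J\Bigl|\sum_j\theta_j\,w_{\lambda_j}\Bigr|.
$$
So the rule $w_\lambda|_J\mapsto w_\lambda(x)w^c_\lambda(y)$ gives a well-defined linear functional of norm at most $1$ on a subspace of $C(J)$. It sends $w_0=1$ to $1$.

By the Hahn–Banach and Riesz theorems, this functional is integration against a complex measure $\nu^c$ on $J$ with $\|\nu^c\|\le1=\nu^c(J)$. Such a measure is a probability measure. By construction,
$$
\int_Jw_\lambda\,d\nu^c=w_\lambda(x)\,w^c_\lambda(y)\qquad(\lambda\in\mathbb C). \tag{9}
$$
Let $c\downarrow\alpha$ along a sequence. By (2), the right side converges to $w_\lambda(x)w_\lambda(y)$. Lemma 3 therefore gives a probability measure $\nu_{x,y}$ with
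$$
\widehat\nu_{x,y}(\lambda)=w_\lambda(x)w_\lambda(y)\qquad(\lambda\in\mathbb C).
$$
This proves Theorem 1. $\blacksquare$

## 3. Complements

We continue to work on $X=[\alpha,\infty)$.

**Theorem 4.**

(a) *The measure $\nu_{x,y}$ is unique and depends weakly continuously on $(x,y)\in X^2$.*

(b) *The operation $\mu*\mu'=\iint\nu_{x,y}\,\mu(dx)\,\mu'(dy)$ makes the finite complex measures on $X$ a commutative Banach algebra with unit $\delta_\alpha$. It preserves probability measures and is jointly weakly continuous on them.*

(c) *If $\alpha>-\infty$, then $\operatorname{supp}\nu_{x,y}\subset[\,|x-y|+\alpha,\ x+y-\alpha\,]$. If $\alpha=-\infty$, then $\operatorname{supp}\nu_{x,y}=X$ for all $x,y>\alpha$.*

### 3.1. Uniqueness and convolution

We use one classical consequence of the Phragmén–Lindelöf principle [2, §6.2]: *an entire function that is $O(e^{\varepsilon|z|})$ for every $\varepsilon>0$ and is bounded on a line is constant.*

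**Lemma 5.** *Given $x_1,\dots,x_n\in X$, at most one positive measure $\mu$ satisfies $\widehat\mu(\lambda)=\prod_iw_\lambda(x_i)$ for all $\lambda\le0$.*

*Proof.* Such measures have mass $1$. Let $\sigma$ be the difference of two of them. By (2), $\widehat\sigma$ is entire, so it vanishes on all of $\mathbb C$.

For $\alpha<c<x$ and $W=w_{-k^2}$, we have $W(c)\le e^{k^2m(c)}$ and $W'(c)\le k^2m'(c)W(c)$. So for large $k$, (8) gives
$$
W(x)\le\bigl(1+km'(c)\bigr)\,e^{k^2m(c)+k(x-c)}.
$$
Since $m(c)\to0$ as $c\downarrow\alpha$, we obtain $w_{-|z|}(x)=O(e^{\varepsilon|z|})$ for every $\varepsilon>0$. This is trivially true for $x=\alpha$ as well.

Take $h\in C_c^2(\alpha,\infty)$ and put
$$
h_z=\sum_{j\ge0}z^jK^jh,\qquad\Phi(z)=\int h_z\,d\sigma.
$$
The function $h_z$ vanishes near $\alpha$, solves $Lh_z=zh_z+Lh$, and satisfies $|h_z|\le\|h\|_\infty w_{-|z|}$. Hence $\Phi$ is entire, and
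$$
|\Phi(z)|\le2\|h\|_\infty\prod_iw_{-|z|}(x_i)=O(e^{\varepsilon|z|})\quad\text{for every }\varepsilon>0.
$$

Fix $z$ with $\operatorname{Re}z>0$, and put $M=\|Lh\|_\infty/\operatorname{Re}z$. For any $\theta\in\mathbb C$, the function $g=h_z+\theta w_{-z}$ satisfies
$$
L|g|^2\ge2\operatorname{Re}(\bar g\,Lg)\ge2(\operatorname{Re}z)\,|g|\,(|g|-M).
$$
Suppose the maximum of $|g|$ on $[\alpha,N]$ exceeds $M$ and is attained at some $t_0<N$. Then $A\,(|g|^2)'$ vanishes at $t_0$; when $t_0=\alpha$, this follows from the boundary condition. It is also strictly increasing just to the right of $t_0$, which contradicts maximality. Hence
$$
|g|\le\max\bigl(M,|g(N)|\bigr)\quad\text{on }[\alpha,N].
$$

The special case $h=0$, $\theta=1$ shows that $w_{-z}(N)\ne0$. So for our given $h$ we can choose $\theta=\theta_N$ with $g(N)=0$. Then $|g|\le M$ on $[\alpha,N]$, and in particular $|\theta_N|=|g(\alpha)|\le M$. Taking for $\theta$ a limit point of $\theta_N$ as $N\to\infty$, we get $|g|\le M$ on $X$. Since $\widehat\sigma(-z)=0$,
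$$
|\Phi(z)|=\Bigl|\int g\,d\sigma\Bigr|\le\frac{2\|Lh\|_\infty}{\operatorname{Re}z}.
$$

Thus $\Phi$ is bounded on the line $\operatorname{Re}z=1$ and is therefore constant. Letting $z\to+\infty$ shows that the constant is $0$. So $\int h\,d\sigma=\Phi(0)=0$ for every $h\in C_c^2(\alpha,\infty)$. Together with $\sigma(X)=0$, this gives $\sigma=0$. $\square$

*Proof of Theorem 4(a) and (b).* Uniqueness is Lemma 5. Let $(x_n,y_n)\to(x,y)$. By Lemma 3, every subsequence of $\nu_{x_n,y_n}$ has a further subsequence converging weakly to a measure with transform $w_\lambda(x)w_\lambda(y)$. That measure is $\nu_{x,y}$, which proves (a).

By (a), the convolution is well defined and is jointly weakly continuous on probability measures. It clearly preserves them and satisfies $\|\mu*\mu'\|\le\|\mu\|\,\|\mu'\|$. Uniqueness gives $\nu_{x,y}=\nu_{y,x}$ and $\nu_{x,\alpha}=\delta_x$.

By Tonelli's theorem, both $(\delta_{x_1}*\delta_{x_2})*\delta_{x_3}$ and $\delta_{x_1}*(\delta_{x_2}*\delta_{x_3})$ have transform $\prod_iw_\lambda(x_i)$ for $\lambda\le0$. They coincide by Lemma 5, and integrating over $x_1,x_2,x_3$ gives associativity. $\square$

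### 3.2. Supports

*Proof of Theorem 4(c).* We may assume $x\ge y>\alpha$. If $\alpha>-\infty$, every $\nu^c$ is carried by the stated interval, and so is the limit.

Let $\alpha=-\infty$. Integrate (6) over $[c,y]$ with $u(t,s)=w_\lambda(t)w^c_\lambda(s)$, and divide by $2R(x)R(y)$. The result has the form
$$
w_\lambda(x)w^c_\lambda(y)=\widehat\beta_c(\lambda)+\int_{\{s\ge c\}}w_\lambda(t)w^c_\lambda(s)\,\kappa_{x,y}(dt,ds).
$$
Here $\beta_c$ is the positive measure on $J$ coming from $E(c)$, and $\kappa_{x,y}$ is a positive measure on the infinite triangle $\{|t-x|\le y-s\}$. Neither depends on $\lambda$, and $\kappa_{x,y}$ does not depend on $c$. Up to positive continuous factors, $\kappa_{x,y}$ has

- line density $\phi(s)+\phi(t)$ on the left side;
- line density $\phi(s)-\phi(t)$ on the right side;
- area density $\psi(s)-\psi(t)$ in the interior.

For $\lambda\le0$ all terms are nonnegative, so $\widehat\beta_c(\lambda)\le w_\lambda(x)w_\lambda(y)$. Let $c\to-\infty$, applying Lemma 3 to $\beta_c$ and monotone convergence to the integral. Lemma 5 then gives
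$$
\nu_{x,y}=\beta+\int\nu_{t,s}\,\kappa_{x,y}(dt,ds)
$$
for a positive measure $\beta$.

Write $S(x,y)=\operatorname{supp}\nu_{x,y}$. If a bounded continuous $f\ge0$ vanishes on $S(x,y)$, then the continuous function $(t,s)\mapsto\int f\,d\nu_{t,s}$ vanishes $\kappa_{x,y}$-almost everywhere. Consequently
$$
S(t,s)\subset S(x,y)\quad\text{whenever }(t,s)\in\operatorname{supp}\kappa_{x,y}. \tag{10}
$$

Fix $t\in\mathbb R$. We claim that $S(t,s)\subset S(x,y)$ for all sufficiently negative $s$. Since $\nu_{t,s}\to\delta_t$ as $s\to-\infty$, the claim gives $t\in S(x,y)$. As $S(x,y)$ is closed, it then equals $X$. The geometry in the two cases below follows [7, Theorem 5.15].

*Case $\phi\not\equiv0$.* Since $\phi$ decreases to $0$, we have $\phi(s)>\phi(x+y-s)\ge0$ for all sufficiently negative $s$. So $(x+y-s,s)\in\operatorname{supp}\kappa_{x,y}$, and the whole left side of the triangle with this apex lies in $\operatorname{supp}\kappa_{x+y-s,s}$. That side contains $(t,\,2s+t-x-y)$ once $s\le x+y-t$. Two applications of (10) prove the claim.

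*Case $\phi\equiv0$.* Now $R^2$ is a constant multiple of $A$, and $R''=\psi R$. Since $m$ is finite, $R$ is square integrable at $-\infty$. If $\psi$ were constant on $(-\infty,t]$, then $R$ would be a multiple of $e^{ks}$ there, with $k>0$. This would give $m'=1/(2k)$ on $(-\infty,t]$, contradicting the finiteness of $m$. Hence $\psi(s)>\psi(t)$ for all sufficiently negative $s$, and (10) proves the claim. $\square$

### 3.3. The heat-kernel approximation

In [7, Theorem 4.12], $\nu_{x,y}$ is obtained, for $x,y>\alpha$, as the weak limit as $\tau\downarrow0$ of the measures $q_\tau(\xi)A(\xi)\,d\xi$, where
$$
q_\tau(\xi)=\int_{[0,\infty)}e^{-\tau\lambda}w_\lambda(x)w_\lambda(y)w_\lambda(\xi)\,\rho(d\lambda)
$$
and $\rho$ is the spectral measure of $-L$. This description also follows from (9).

Because the statement involves $\rho$, we use here, and only here, the following classical facts [5, 6]. The endpoint $+\infty$ is natural, since $0\le A'/A\le C$ near it. With the boundary condition $(Af')(\alpha)=0$, the operator $L$ generates a conservative Feller semigroup $T_\tau$ on $X$, whose transition probabilities do not charge $\alpha$ for $\tau>0$. Its density with respect to $A(\xi)\,d\xi$ is
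$$
\int e^{-\tau\lambda}w_\lambda(t)w_\lambda(\xi)\,\rho(d\lambda),
$$
and this integral converges absolutely and locally uniformly for $t,\xi>\alpha$.

Assume $x\ge y$, and let $h\in C_c(\alpha,\infty)$. Since $J$ is a compact subset of $(\alpha,\infty)$, Fubini's theorem and (9) give
$$
\int T_\tau h\,d\nu^c=\iint e^{-\tau\lambda}w_\lambda(x)w^c_\lambda(y)w_\lambda(\xi)\,\rho(d\lambda)\,h(\xi)A(\xi)\,d\xi.
$$
For $\lambda>0$ and $w=w_\lambda^c$, the function $\lambda w^2+(w')^2$ is nonincreasing because $A'\ge0$. Hence $|w^c_\lambda|\le1$ for all $\lambda\ge0$. Letting $c\downarrow\alpha$ as in Section 2.4, dominated convergence gives
$$
\int T_\tau h\,d\nu_{x,y}=\int h\,q_\tau A\,d\xi.
$$
So $q_\tau A\,d\xi$ is the probability measure $\nu_{x,y}T_\tau$, which converges weakly to $\nu_{x,y}$ as $\tau\downarrow0$.
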